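\documentclass{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cts}{\mathcal{C}}
\newcommand{\esm}{\bar{\Gamma}}
\newcommand{\proj}{\mathcal{L}}
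\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp conditions for differentiability of Skorokhod maps]{Sharp conditions for directional differentiability of Skorokhod maps in convex polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshutz and Ramanan proved that a large class of Lipschitz continuous extended Skorokhod maps in convex polyhedral domains have directional derivatives at paths with a boundary jitter property, up to the hitting time of an exceptional part of the boundary. We sharpen this theorem under the same assumptions on the data. First, we classify the maps that are directionally differentiable at every continuous path. With linearly independent directions of reflection, they are exactly those of Harrison--Reiman type. Second, we replace the jitter property by a weaker strict complementarity condition, which is necessary as well as sufficient when the directions are linearly independent. Third, under a still weaker condition we identify the derivative beyond the exceptional hitting time. As an application, for every map in the class, nondegenerate reflected Brownian motion is pathwise differentiable at all but countably many times. The main tool is a contraction estimate for pairs of reflected paths.
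\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A path that is kept in a convex polyhedron by oblique reflection is the image of a free path under the extended Skorokhod map (ESM) of \cite{Ram06}. Directional derivatives of this map give the first order response of queueing networks and reflected diffusions to changes in their parameters. They were computed in one dimension by Mandelbaum and Massey \cite{MM95}. Mandelbaum and Ramanan \cite{MR10} showed that they exist at every path for the maps on the orthant introduced by Harrison and Reiman \cite{HR81}.

For general oblique reflection, the reference result is due to Lipshutz and Ramanan \cite[Theorem 3.12]{LR18}. They impose two standard geometric assumptions that make the ESM well defined and Lipschitz continuous. They also require the reflected path to have the \emph{boundary jitter property}. In particular, the path must spend no time at corners, and must approach a corner by visiting each adjacent face separately infinitely often. They conclude that directional derivatives exist until the time $\tau$ at which the path meets a certain set $\W$, and are described by a linear problem, the derivative problem (DP). In \cite{LR19} they verified the jitter property for a class of elliptic reflected diffusions. More recently, Brokate and Christof \cite{BC25} treated \emph{normal} reflection and inputs of bounded variation. They proved that derivatives then exist at all inputs if and only if the polyhedron is non-obtuse.

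Three questions remain for oblique reflection. For which data can the hypothesis on the path be dropped? When it cannot be dropped, what is the right hypothesis? What happens after $\tau$? Under the geometric assumptions of \cite{LR18}, we obtain the following results.
\begin{itemize}
\item A complete classification of the ESMs that are directionally differentiable at every path (Theorem \ref{thm:class}).
\item A strict complementarity condition, weaker than the jitter property, that implies the full conclusion of \cite[Theorem 3.12]{LR18}. For linearly independent directions of reflection it is equivalent to that conclusion (Theorem \ref{thm:sharp}).
\item Existence and characterization of derivatives on the whole time axis, apart from countably many times and the times spent in $\W$, under a still weaker condition (Theorem \ref{thm:main}).
\item Pathwise differentiability of nondegenerate reflected Brownian motion (RBM), at all but countably many times, with no further assumption on the domain or the directions (Theorem \ref{thm:rbm}).
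\end{itemize}
For linearly dependent directions, our necessary condition and our sufficient condition on the path need not coincide. Appendix \ref{apdx:gap} shows that in this case no criterion can be exact if it depends only on the reflected path and on when, and in which direction, it is pushed.

The proofs compare two reflected paths directly, using the norm with which Dupuis and Ishii \cite{DI91} proved Lipschitz continuity. We show that their distance, measured transversally to a corner, shrinks by a fixed factor whenever all directions at that corner have been used. Related estimates are known for Harrison--Reiman data, where they rest on monotonicity \cite{BB20,BlC20}, and for products of linear projections \cite[Section 8]{LR18}. We then identify all cluster points of the difference quotients, a strategy also followed in \cite{BC25}.

\subsection{Outline of the paper}

Section \ref{sec:esp} recalls the setting, and Section \ref{sec:main} states the results. The contraction estimate is proved in Section \ref{sec:contraction}, and uniqueness for a relaxed form of the DP in Section \ref{sec:dp}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:proofs}, Theorem \ref{thm:class} in Section \ref{sec:class}, and Theorem \ref{thm:rbm} in Section \ref{sec:rbm}. Appendix \ref{apdx} contains examples.

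\subsection{Notation}

We write $\cts$ for the continuous functions from $[0,\infty)$ to $\R^J$, and $\cts_G$ for those that start in $G$. The Euclidean norm is $|\cdot|$, and $\norm{f}_t\doteq\sup_{s\le t}|f(s)|$. The interior and relative interior of a convex set $K$ are $K^\circ$ and $\ri K$. The cone and the subspace generated by the empty set are $\{0\}$. For $r\in\R$ we set $r^-\doteq\max(-r,0)$. Numbered references to \cite{LR18} are to its arXiv version of February 2016.

\section{The extended Skorokhod reflection problem}\label{sec:esp}

In this section we fix the setting and recall the theorem that we improve.

\subsection{Data and standing assumptions}

Let $\I=\{1,\dots,N\}$, and let
\[G\doteq\{x\in\R^J:\ip{x,n_i}\ge c_i\text{ for all }i\in\I\}\]
have nonempty interior, where $|n_i|=1$. The face $F_i\doteq\{x\in G:\ip{x,n_i}=c_i\}$ carries a direction $d_i$ with $\ip{d_i,n_i}=1$. We call $F_i$ a \emph{facet} if it has dimension $J-1$. Faces that are not facets are allowed. Put $\I(x)\doteq\{i:x\in F_i\}$. For $A\subseteq\I$, let $K_A$ and $E_A$ be the convex cone and the subspace generated by $\{d_i,i\in A\}$. For $x\in G$ set
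\[d(x)\doteq K_{\I(x)},\qquad E_x\doteq E_{\I(x)},\qquad H_x\doteq\{y:\ip{y,n_i}=0\text{ for all }i\in\I(x)\}.\]
We use four subsets of the boundary:
\begin{align*}
\Sm&\doteq\{x\in G:|\I(x)|=1\},&\V&\doteq\{x\in G:d(x)\text{ contains a line}\},\\
\Ns&\doteq\{x\in G:|\I(x)|\ge2\},&\W&\doteq\{x\in G:H_x+E_x\ne\R^J\}.
\end{align*}
For a continuous path $Z$ in $G$, let $\I_Z[a,b]\doteq\bigcup_{u\in[a,b]}\I(Z(u))$, and similarly for other intervals. Since faces are closed, $\I_Z[a,b]=\I(Z(t))$ for every short enough interval $[a,b]$ containing $t$. For the same reason, $\I_{Z'}[a,b]\subseteq\I_Z[a,b]$ whenever $Z'$ is uniformly close enough to $Z$. We use these two facts without comment.

\begin{defn}
A pair $(Z,Y)\in\cts\times\cts$ solves the extended Skorokhod problem (ESP) for $X\in\cts$ if $Z=X+Y$ takes values in $G$, $Y(0)\in d(Z(0))$, and $Y(t)-Y(s)\in K_{\I_Z(s,t]}$ for all $s<t$.
\end{defn}

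The next two assumptions are those of \cite{LR18}. \emph{They are in force throughout the paper.}

\begin{ass}\label{ass:B}
There are $\delta>0$ and a compact, convex, symmetric set $B$ with $0\in B^\circ$ such that, if $z\in\partial B$ and $|\ip{z,n_i}|<\delta$, then every normal to $B$ at $z$ is orthogonal to $d_i$.
\end{ass}

\begin{ass}\label{ass:pi}
There is a map $\pi:\R^J\to G$ that fixes $G$ pointwise and satisfies $\pi(x)-x\in d(\pi(x))$ for all $x$.
\end{ass}

We use the following facts from \cite{Ram06} and \cite[Lemma 2.7, Theorems 2.10 and 2.12]{LR18}. Assumption \ref{ass:B} alone gives $\kappa<\infty$ such that any two solutions satisfy
\begin{equation}\label{eq:lip}
\norm{Z'-Z}_t\le\kappa\norm{X'-X}_t,\qquad t\ge0.
\end{equation}
Under both assumptions every $X\in\cts$ has a unique solution, written $Z=\esm(X)$, and $Z(0)=\pi(X(0))$. Moreover, $Z(a+\cdot)=\esm(Z(a)+X(a+\cdot)-X(a))$. It is clear from the definition that $\esm$ commutes with increasing continuous time changes.

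By \cite[Lemma 8.1]{LR18}, $H_x\cap E_x=\{0\}$. For $x\notin\W$ we may therefore let $\proj_x$ be the projection onto $H_x$ along $E_x$, and $P_x$ the complementary projection onto $E_x$. We say that the directions are \emph{linearly independent} if $\{d_i,i\in\I(x)\}$ is linearly independent for each $x$. In that case $\V=\W=\emptyset$; see \cite[Lemma 8.2]{LR18}.

\subsection{Tangent problems}

The \emph{tangent ESP} at $x\in G$ has data $\{(d_i,n_i,0),i\in\I(x)\}$ and domain $C_x\doteq\{z:\ip{z,n_i}\ge0\text{ for all }i\in\I(x)\}$.

\begin{lem}\label{lem:tangent}
The tangent ESP has a unique solution $\esm_x(f)$ for each $f\in\cts$. The map $\esm_x$ is positively homogeneous and, after enlarging $\kappa$, satisfies \eqref{eq:lip}. Furthermore:
\begin{itemize}
\item[1.] If $Z=\esm(X)$ and $\I_Z[0,b]\subseteq\I(x)$, then $Z=x+\esm_x(X-x)$ on $[0,b]$. This identity also holds whenever $\norm{\esm_x(X-x)}_b$ is below a positive constant depending only on $x$.
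\item[2.] If $x\in\partial G$, then $-d(x)\cap C_x^\circ=\emptyset$. Hence some nonzero linear functional is nonnegative on both $d(x)$ and $C_x$.
\end{itemize}
\end{lem}

\begin{proof}
The tangent ESP inherits Assumption \ref{ass:B}, which gives uniqueness and \eqref{eq:lip}. We have $G\subseteq x+C_x$, and near $x$ these two sets and their faces coincide. This gives part 1. It also shows that $\theta^{-1}(\esm(x+\theta f)-x)$ solves the tangent ESP for $f$ on $[0,b]$ when $\theta>0$ is small. Homogeneity follows from uniqueness. If $p\in-d(x)\cap C_x^\circ$, then the input $u\mapsto up$ has the two different solutions $u\mapsto up$ and $0$, which is impossible. The functional is obtained by separating the two convex cones.
\end{proof}

\subsection{Directional derivatives and the derivative problem}

Given $X\in\cts_G$ and $\psi\in\cts$, we always write $(Z,Y)$ and $(Z_\ve,Y_\ve)$ for the solutions for $X$ and $X+\ve\psi$. We set
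\[\phi_\ve\doteq\frac{Z_\ve-Z}{\ve},\qquad\nabla_\psi\esm(X)(t)\doteq\lim_{\ve\downarrow0}\phi_\ve(t),\qquad\tau\doteq\inf\{t\ge0:Z(t)\in\W\},\]
where the limit may or may not exist. By \eqref{eq:lip}, $|\phi_\ve(t)|\le\kappa\norm{\psi}_t$.

A right continuous function $\phi$ with left limits solves the \emph{DP} for $\psi$ if $\phi(t)\in H_{Z(t)}$ for all $t$, and $\eta\doteq\phi-\psi$ satisfies $\eta(0)\in E_{Z(0)}$ and $\eta(t)-\eta(s)\in E_{\I_Z(s,t]}$ for $s<t$. The conclusion of \cite[Theorem 3.12]{LR18} is the following statement.

\begin{statement}\label{state}
For every $\psi\in\cts$:
\begin{itemize}
\item[1.] $\nabla_\psi\esm(X)$ exists on $[0,\tau)$, has one-sided limits, and is left or right continuous at each $t\in(0,\tau)$;
\item[2.] the DP for $\psi$ has a unique solution $\phi$ on $[0,\tau)$;
\item[3.] $\phi(t)=\nabla_\psi\esm(X)(t+)$ for $t\in[0,\tau)$;
\item[4.] $\nabla_\psi\esm(X)(0)$ is the derivative of $\pi$ at $X(0)$ in the direction $\psi(0)$. For $t\in(0,\tau)$, $\nabla_\psi\esm(X)(t)$ equals $\phi(t-)$ if $\I(Z(t))=\{i\}$ and $\ip{\phi(t-),n_i}\ge0$, and equals $\phi(t)$ otherwise.
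\end{itemize}
\end{statement}

Its hypothesis is the boundary jitter property on $[0,\tau)$, which has four parts.
\begin{itemize}
\item[(J1)] $Y$ is nonconstant on every neighborhood of a time at which $Z\in\Sm$.
\item[(J2)] The set of times at which $Z\in\Ns$ is Lebesgue null.
\item[(J3)] If $Z(0)\in\Ns$ and $i\in\I(Z(0))$, there are times $u\downarrow0$ with $\I(Z(u))=\{i\}$.
\item[(J4)] If $t>0$, $Z(t)\in\Ns$ and $i\in\I(Z(t))$, there are times $s\uparrow t$ with $\I(Z(s))=\{i\}$.
\end{itemize}

\section{Main results}\label{sec:main}

In this section we introduce our condition on the path and state the four theorems.

\subsection{Saturated times}

\begin{defn}\label{def:sat}
An interval $[a,b]$ \emph{saturates} $x\in G$ if $\I_Z[a,b]\subseteq\I(x)$ and $Y(b)-Y(a)$ is an interior point of $K_{\I_Z[a,b]}$ relative to $E_x$. A time $t>0$ is \emph{left saturated} if every interval $(s,t)$ contains an interval that saturates $Z(t)$. A time $t\ge0$ is \emph{right saturated} if every interval $(t,u)$ contains one.
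\end{defn}

In other words, the directions of the visited faces span $E_x$, and the increment of $Y$ is a combination of all of them with strictly positive coefficients. This depends on $x$ only through $\I(x)$. A time $t>0$ with $Z(t)\in G^\circ$ is saturated on both sides.

For linearly independent directions we can write $Y=\sum_iL^id_i$, where $L^i$ is the nondecreasing local time on $F_i$. Then $t$ is left (right) saturated exactly when every $L^i$ with $i\in\I(Z(t))$ is nonconstant on every left (right) neighborhood of $t$. The path may rest at a corner, and need never visit a face separately.

\subsection{Existence and characterization of directional derivatives}

To go past $\tau$, we drop the constraint in the DP at times when $Z\in\W$, and we do not ask for left limits.

\begin{defn}\label{def:rdp}
A locally bounded function $\phi:[0,T)\to\R^J$ solves the \emph{relaxed DP} for $\psi$ if, with $\eta\doteq\phi-\psi$,
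\begin{itemize}
\item[1.] $\eta(0)\in E_{Z(0)}$, and $\eta(t)-\eta(s)\in E_{\I_Z[s,t]}$ for $s<t$;
\item[2.] whenever $Z(t)\notin\W$, $\phi(t)\in H_{Z(t)}$ and $\phi$ is right continuous at $t$.
\end{itemize}
\end{defn}

Every solution of the DP solves the relaxed DP. Conversely, a solution of the relaxed DP on $[0,\tau)$ that has left limits solves the DP, as one sees by applying condition 1 on $[s',t]$ and letting $s'\downarrow s$.

\begin{theorem}\label{thm:main}
Let $X\in\cts_G$ and $T\in(0,\infty]$. Suppose that each $t\in[0,T)$ is right saturated, or is left saturated with $Z(t)\notin\W$. Then all but countably many $t\in[0,T)$ are left saturated, and the following hold for every $\psi\in\cts$ and $t\in[0,T)$.
\begin{itemize}
\item[1.] The relaxed DP for $\psi$ has a solution $\phi$ on $[0,T)$, and $\phi(t)$ is unique modulo $E_{Z(t)}$. If $Z(t)\notin\W$, then $\phi(t)$ is unique and depends linearly on $\psi$.
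\item[2.] $\dist(\phi_\ve(t)-\phi(t),E_{Z(t)})\to0$ as $\ve\downarrow0$. If $Z(t)\notin\W$, then
\[\lim_{u\downarrow t}\limsup_{\ve\downarrow0}|\phi_\ve(u)-\phi(t)|=0.\]
\item[3.] If $t$ is left saturated and $Z(t)\notin\W$, then $\nabla_\psi\esm(X)(t)$ exists and equals $\phi(t)$.
\end{itemize}
\end{theorem}

The countable exceptional set cannot be removed, and one unsaturated time can destroy the derivative at all later times (Appendix \ref{apdx:one}). The next condition recovers all of Statement \ref{state}. Its name is borrowed from optimization.

\begin{defn}\label{def:sc}
Suppose $\tau>0$. The pair $(Z,Y)$ is \emph{strictly complementary} if
\begin{itemize}
\item[(a)] the time $0$ is right saturated;
\item[(b)] every $t\in(0,\tau)$ with $Z(t)\in\Ns$ is left saturated;
\item[(c)] every $t\in(0,\tau)$ with $Z(t)\in\Sm$ is left or right saturated.
\end{itemize}
\end{defn}

\begin{theorem}\label{thm:sharp}
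Let $X\in\cts_G$ and suppose $\tau>0$.
\begin{itemize}
\item[1.] Conditions {\rm(J1), (J3)} and {\rm(J4)} imply strict complementarity, and strict complementarity implies Statement \ref{state}.
\item[2.] Suppose Statement \ref{state} holds. Let $t\in[a,b]\subset[0,\tau)$ with $\I_Z[a,b]=\I(Z(t))$. Then $Y(b)-Y(a)\in\ri d(Z(t))$ in each of the following cases:
\[{\rm(a)}\ a=t=0<b;\qquad{\rm(b)}\ a<t=b\text{ and }Z(t)\in\Ns;\qquad{\rm(c)}\ a<t<b.\]
\item[3.] If the directions are linearly independent, then Statement \ref{state} holds if and only if $(Z,Y)$ is strictly complementary.
\end{itemize}
\end{theorem}

For example, let $x\in\Ns\setminus\W$ and $v\in\ri d(x)$. The input $X(t)=x-tv$ gives $Z\equiv x$. This path is strictly complementary, although (J2), (J3) and (J4) all fail.

\subsection{Maps that are differentiable at every path}

\begin{theorem}\label{thm:class}
The derivative $\nabla_\psi\esm(X)(t)$ exists for all $X\in\cts_G$, $\psi\in\cts$ and $t\ge0$ if and only if both of the following hold:
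\begin{itemize}
\item[(i)] $\V=\emptyset$;
\item[(ii)] if $F_i$ and $F_j$ are intersecting facets and $\ip{d_j,n_i}>0$, then $d_i$ and $d_j$ are parallel.
\end{itemize}
If either condition fails, there are a Lipschitz path $X\in\cts_G$ and a constant $\psi$ for which $\nabla_\psi\esm(X)(t)$ exists at no $t\ge1$.
\end{theorem}

\begin{remark}
For linearly independent directions, the criterion is that $\ip{d_j,n_i}\le0$ for distinct intersecting facets. On the orthant this is the Harrison--Reiman sign condition. Thus the existence theorem of \cite{MR10} extends to no other generalized Harrison--Reiman map in the sense of \cite{DR99}. For normal reflection the criterion is that intersecting facets meet at non-obtuse angles, as in \cite{BC25}, and we obtain existence for inputs of unbounded variation as well.
\end{remark}

\begin{remark}
Conditions (i) and (ii) hold on the quadrant with $d_1=d_2=(1,1)$. Appendix D.2 of the February 2016 version of \cite{LR18} asserts that a derivative fails to exist for these data. The computation there does not preserve the identity $Z^1-Z^2=X^1-X^2$, which every solution satisfies.
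\end{remark}

\subsection{Pathwise differentiability of reflected Brownian motion}

Let $W$ be a Brownian motion of any finite dimension, on a filtered probability space satisfying the usual conditions.

\begin{theorem}\label{thm:rbm}
Let $X(t)=x_0+\int_0^tb(s)\,ds+\int_0^t\sigma(s)\,dW(s)$, where $x_0\in G$, the coefficients are continuous and adapted, and $\sigma(s)$ has rank $J$ for all $s$.
\begin{itemize}
\item[1.] Almost surely, the time $0$ is right saturated and every $t>0$ is left or right saturated. In particular, Theorem \ref{thm:main} applies on $[0,\tau)$.
\item[2.] If $b$ and $\sigma$ are constant, then almost surely $Z(t)\notin\W$ for all $t>0$, so Theorem \ref{thm:main} applies on $[0,\infty)$. Moreover, $Z(t)\in G^\circ$ almost surely for each fixed $t>0$.
\end{itemize}
\end{theorem}

The RBM with parameters $(x_0+\ve y,b+\ve c,\sigma+\ve\theta)$ is $\esm(X+\ve\psi)$, where $\psi(t)=y+ct+\theta W(t)$. So, outside a single null set, its derivative at $\ve=0+$ exists for all $(y,c,\theta)$ at all but countably many times, and is given by the relaxed DP. At any fixed $t>0$ it exists almost surely.

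\begin{remark}
This covers the generalized processor sharing ESP of \cite{DR98,Ram06}, which is posed on the orthant with an additional face $F_{J+1}=\{0\}$. No point has $\I(x)=\{J+1\}$, so (J4) fails for every path that reaches the origin at a positive time. The RBM does so with positive probability, because the sum of its coordinates is a one-dimensional RBM. This example is therefore outside the scope of \cite{LR18,LR19}.
\end{remark}

\section{Contraction properties}\label{sec:contraction}

In this section we prove the estimate behind Theorem \ref{thm:main}. The first two lemmas rework the argument of \cite[Lemma 2.1 and Theorem 2.2]{DI91}.

\subsection{Invariance of balls}

Let $\norm{\cdot}_B$ be the norm with unit ball $B$. We say that $\nu$ \emph{norms} $z\ne0$ if $\ip{\nu,y}\le\norm{y}_B$ for all $y$, with equality at $y=z$. Such a $\nu$ always exists. By Assumption \ref{ass:B},
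\begin{equation}\label{eq:B}
\nu\text{ norms }z,\quad\ip{\nu,d_i}\ne0\qquad\Longrightarrow\qquad|\ip{z,n_i}|\ge\delta\norm{z}_B.
\end{equation}

\begin{lem}\label{lem:step}
Let $r\ge0$ and $w'-w\in K_{A'}-K_A$. Suppose that $\ip{w',n_i}\le\delta r$ for $i\in A'$ and $\ip{w',n_i}\ge-\delta r$ for $i\in A$. Then $\norm{w'}_B\le\max(r,\norm{w}_B)$.
\end{lem}

\begin{proof}
Suppose $\norm{w'}_B>r$, and let $\nu$ norm $w'$. Fix $i$ and put $z\doteq w'-\ip{w',n_i}d_i$, so that $\ip{z,n_i}=0$. If $z\ne0$ and $\nu_0$ norms $z$, then $\ip{\nu_0,d_i}=0$ by \eqref{eq:B}, so $\norm{z}_B=\ip{\nu_0,w'}\le\norm{w'}_B$. Thus in all cases $\ip{\nu,z}\le\norm{w'}_B=\ip{\nu,w'}$, that is, $\ip{w',n_i}\ip{\nu,d_i}\ge0$.

Together with \eqref{eq:B}, this shows that $\ip{\nu,d_i}>0$ forces $\ip{w',n_i}>\delta r$, and that $\ip{\nu,d_i}<0$ forces $\ip{w',n_i}<-\delta r$. Hence $\ip{\nu,d_i}\le0$ on $A'$ and $\ip{\nu,d_i}\ge0$ on $A$. It follows that $\norm{w'}_B=\ip{\nu,w'}\le\ip{\nu,w}\le\norm{w}_B$.
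\end{proof}

In the next two lemmas, $(Z,Y)$ and $(Z',Y')$ are solutions for $X$ and $X'$, and $\Delta\doteq Z'-Z$. Note that
\begin{equation}\label{eq:sign}
\ip{\Delta(u),n_i}\le0\ \text{ if }Z'(u)\in F_i,\qquad\ip{\Delta(u),n_i}\ge0\ \text{ if }Z(u)\in F_i.
\end{equation}

\begin{lem}\label{lem:inv}
Let $r\ge0$, and let $w-(Y'-Y)$ be constant on $[a,b]$. Suppose that $|\ip{w(u)-\Delta(u),n_i}|\le\delta r$ for all $u\in[a,b]$ and $i\in\I_Z[a,b]\cup\I_{Z'}[a,b]$. Then $\norm{w(b)}_B\le\max(r,\norm{w(a)}_B)$.
\end{lem}

\begin{proof}
Fix $r'>r$. Partition $[a,b]$ into intervals on which $\Delta$ oscillates by at most $\delta(r'-r)$. For such an interval $[s,u]$ we have $w(u)-w(s)\in K_{A'}-K_A$, where $A'=\I_{Z'}[s,u]$ and $A=\I_Z[s,u]$. By \eqref{eq:sign}, $\ip{w(u),n_i}\le\delta r'$ on $A'$ and $\ip{w(u),n_i}\ge-\delta r'$ on $A$. Lemma \ref{lem:step} gives $\norm{w(u)}_B\le\max(r',\norm{w(s)}_B)$. Iterate over the partition and let $r'\downarrow r$.
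\end{proof}

\subsection{Strict contraction}

The idea is that a visit to $F_i$ creates room inside the ball in one of the directions $\pm d_i$, and that this room is never lost.

\begin{lem}\label{lem:contract}
There are $\rho<1$ and $\kappa_0<\infty$, depending only on the data, with the following property. Let $x\in G\setminus\W$. Suppose that $A\doteq\I_Z[a,b]$ and $A'\doteq\I_{Z'}[a,b]$ are contained in $\I(x)$, and that $K_{A'}-K_A=E_x$. Then
\[\norm{P_x\Delta(b)}_B\le\rho\norm{P_x\Delta(a)}_B+\kappa_0m,\]
where $m\doteq\sup_{u\in[a,b]}|e(u)|$ and $e(u)\doteq(X'-X)(u)-(X'-X)(a)$.
\end{lem}

\begin{proof}
Define $w(u)\doteq P_x\Delta(a)+(Y'-Y)(u)-(Y'-Y)(a)$, which lies in $E_x$. Then $\Delta-w=\proj_x\Delta(a)+e$. Hence $|\ip{w-\Delta,n_i}|\le m$ for $i\in\I(x)$, and $P_x\Delta(b)=w(b)+P_xe(b)$. Fix $r>\norm{w(a)}_B+2m/\delta$. By Lemma \ref{lem:inv}, $\norm{w}_B\le r$ on $[a,b]$.

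Let $c\doteq\delta/(2\max_j|d_j|)$, and note that $c\le\delta/2$. Take $i\in A'$ and a time $u\in[a,b]$ with $Z'(u)\in F_i$. By \eqref{eq:sign}, $\ip{w(u)+crd_i,n_i}\le m+cr\le\delta r$, so Lemma \ref{lem:step} gives $\norm{w(u)+crd_i}_B\le r$. Since $m+cr|d_i|\le\delta r$, Lemma \ref{lem:inv} applies to $w+crd_i$ on $[u,b]$. Arguing symmetrically for $A$, we obtain
\[\norm{w(b)+crd_i}_B\le r\quad(i\in A'),\qquad\norm{w(b)-crd_j}_B\le r\quad(j\in A).\]

The convex hull of $0$, the $d_i$ with $i\in A'$, and the $-d_j$ with $j\in A$ generates the cone $E_x$. It therefore contains $\{v\in E_x:\norm{v}_B\le c'\}$ for some $c'>0$. There are finitely many index sets, so $c'$ can be taken to depend only on the data. By convexity, $\norm{w(b)+crv}_B\le r$ for all such $v$. The choice $v=c'w(b)/r$ gives $\norm{w(b)}_B\le r/(1+cc')$. Let $r$ decrease to $\norm{w(a)}_B+2m/\delta$ and take $\rho\doteq1/(1+cc')$.
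\end{proof}

\begin{prop}\label{prop:local}
Let $X\in\cts_G$, $\psi\in\cts$ and $x=Z(t)\notin\W$. Put $g(u)\doteq\limsup_{\ve\downarrow0}\norm{P_x\phi_\ve(u)}_B$.
\begin{itemize}
\item[1.] If $t$ is right saturated, then $g(u)\to0$ as $u\downarrow t$.
\item[2.] If $t$ is left saturated, then $g(t)=0$ and $g(u)\to0$ as $u\to t$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose $[a,b]$ saturates $x$, and put $A=\I_Z[a,b]$ and $A'=\I_{Z_\ve}[a,b]$. For small $\ve$ we have $A'\subseteq A$. The vector $y\doteq Y_\ve(b)-Y_\ve(a)\in K_{A'}$ is close to $Y(b)-Y(a)$, so it too is interior to $K_A$ relative to $E_x$. Thus $y-K_A$ is a neighborhood of $0$ in $E_x$, and $K_{A'}-K_A=E_x$. This identity persists on any larger interval on which only faces in $\I(x)$ are visited.

Now let $\Lambda$ be a compact neighborhood of $t$ in $[0,\infty)$ on which $Z$ visits only faces in $\I(x)$. Let $\omega$ be the oscillation of $\psi$ on $\Lambda$, and let $M$ bound $\norm{P_x\phi_\ve}_B$ on $\Lambda$ for all $\ve$. Suppose $[s,u]\subseteq\Lambda$ contains $k$ disjoint intervals that saturate $x$. Split $[s,u]$ into $k$ consecutive pieces, each containing one of them. Lemma \ref{lem:contract} applies on every piece for small $\ve$, and gives
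\[g(u)\le\rho^kM+\frac{\kappa_0\omega}{1-\rho}.\]
If $t$ is right saturated and $u>t$, then $k$ can be arbitrarily large. If $t$ is left saturated, then $k$ can be arbitrarily large for $u\ge t$, and can be taken to tend to infinity as $u\uparrow t$. Shrinking $\Lambda$ sends $\omega$ to zero and proves both parts.
\end{proof}

\section{The relaxed derivative problem}\label{sec:dp}

In this section we prove uniqueness for the relaxed DP. There is no projection onto $H_x$ when $x\in\W$, so we measure $\phi(t)$ modulo $E_{Z(t)}$.

\begin{prop}\label{prop:unique}
Suppose every $t\in[0,T)$ with $Z(t)\in\W$ is right saturated. If $\phi$ solves the relaxed DP for $\psi=0$ on $[0,T)$, then $\phi(t)\in E_{Z(t)}$ for all $t\in[0,T)$.
\end{prop}

\begin{proof}
For $v\in\R^J$ put $q_v(t)\doteq\min\{\norm{\phi(t)+v+e}_B:e\in E_{Z(t)}\}$. This is a convex function of $v$. We prove the following claim by induction on $k$.

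\smallskip
\noindent\emph{Claim.} Let $\dim E_{Z(u)}\le k$ for $u\in[a,b]\subset[0,T)$, and let $|v|<\delta r$. If $q_v(a)\le r$, then $q_v(b)\le r$.
\smallskip

Since $q_0(0)=0$, the proposition follows on taking $k=J$, $v=0$ and $r\downarrow0$. For $k=0$ the claim holds because $\phi$ is constant on $[a,b]$. Let $k\ge1$, and assume the claim for $k-1$.

\emph{Step 1. If $Z(s)\notin\W$ and $q_v(s)\le r$, then $q_v\le r$ on a right neighborhood of $s$.} Choose $w\in\phi(s)+v+E_{Z(s)}$ with $\norm{w}_B\le r$. For $u>s$ close to $s$, the vector $w'\doteq\phi(u)+v$ satisfies $w'-w\in E_{Z(s)}$. It also satisfies $|\ip{w',n_i}|<\delta r$ for $i\in\I(Z(s))$, because $\phi(u)\to\phi(s)\in H_{Z(s)}$. Lemma \ref{lem:step} with $A=A'=\I(Z(s))$ gives $q_v(u)\le\norm{w'}_B\le r$.

\emph{Step 2. Reduction to a time in $\W$.} Let $t\doteq\sup\{u\in[a,b]:q_v\le r\text{ on }[a,u]\}$ and $x\doteq Z(t)$. For $s<t$ close to $t$, both $E_{Z(s)}$ and $\phi(t)-\phi(s)$ lie in $E_x$, so $q_v(t)\le q_v(s)$. Hence $q_v(t)\le r$, and it suffices to rule out $t<b$.

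If $t<b$, there is $u\in(t,b]$ with $q_v(u)>r$ and $\I_Z[t,u]=\I(x)$. On $[t,u]$ the function $\phi$ is constant modulo $E_x$. The times in $[t,u]$ at which $E_{Z(\cdot)}=E_x$ form a closed set; let $s$ be the last of them. Then $q_v(s)=q_v(t)\le r$, so $s<u$. On $(s,u]$ we have $\dim E_{Z(\cdot)}\le k-1$. If $Z(s)\notin\W$, then Step 1 and the induction hypothesis give $q_v(u)\le r$, a contradiction. So $Z(s)\in\W$, and $s$ is right saturated.

\emph{Step 3. Contraction.} Let $R\doteq\sup_{(s,u]}q_v$, so that $r<R<\infty$. Fix $s'\in(s,u]$. The directions of the faces visited during $(s,s')$ span $E_x$. If $F_i$ is visited at $u_0\in(s,s')$, then $q_{v+\lambda d_i}(u_0)=q_v(u_0)\le R$ for every $\lambda$. When $|\lambda d_i|\le\delta(R-r)$, the induction hypothesis on $[u_0,s']$ gives $q_{v+\lambda d_i}(s')\le R$. By convexity there is $c>0$, independent of $s'$, such that
\[q_{v+e}(s')\le R\qquad\text{for all }e\in E_x\text{ with }\norm{e}_B\le c.\]
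Since $\phi(s')-\phi(t)\in E_x$ and $q_v(t)\le r$, there is $e_0\in E_x$ with $\norm{\phi(s')+v-e_0}_B\le r$. As $\phi$ is locally bounded, $\norm{e_0}_B\le M$ for some $M>0$ independent of $s'$. With $\theta\doteq c/M$, convexity gives
\[q_v(s')\le\frac{q_{v+\theta e_0}(s')+\theta q_{v-e_0}(s')}{1+\theta}\le\frac{R+\theta r}{1+\theta}.\]
Taking the supremum over $s'$ yields $R\le r$, a contradiction.
\end{proof}

\section{Directional derivatives: Saturated paths}\label{sec:proofs}

In this section we prove Theorems \ref{thm:main} and \ref{thm:sharp}.

\subsection{Cluster points of the difference quotients}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $t\in(0,T)$ is not left saturated. Then $t$ is right saturated, and for some rational $s<t$ no interval in $(s,t)$ saturates $Z(t)$. Two such times $t<t'$ cannot share both $s$ and the set $\I(Z(\cdot))$, because $(t,t')$ contains an interval that saturates $Z(t)$. So there are only countably many such times.

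By \eqref{eq:lip} and Tychonoff's theorem, for every sequence $\ve_k\downarrow0$ the functions $\phi_{\ve_k}$ have a cluster point $\chi$ in the topology of pointwise convergence. It is locally bounded. For small $\ve$, the function $\phi_\ve-\psi=(Y_\ve-Y)/\ve$ has its initial value in $E_{Z(0)}$ and its increment over a given interval $[s,t]$ in $E_{\I_Z[s,t]}$. Hence $\chi$ satisfies condition 1 of Definition \ref{def:rdp}. Define
\[\phi(t)\doteq\proj_{Z(t)}\chi(t)\ \text{ if }Z(t)\notin\W,\qquad\phi(t)\doteq\chi(t)\ \text{ otherwise}.\]
Since $\phi(t)-\chi(t)\in E_{Z(t)}$, the function $\phi$ also satisfies condition 1.

Let $x=Z(t)\notin\W$. For $u$ close to $t$, condition 1 gives
\begin{equation}\label{eq:tang}
\proj_x\chi(u)=\phi(t)+\proj_x(\psi(u)-\psi(t)).
\end{equation}
By Proposition \ref{prop:local}, $P_x\chi(u)\to0$ as $u\downarrow t$. Thus $\chi(t+)=\phi(t)$. In particular, each value $\phi(u)$ equals $\chi(u)$ or $\chi(u+)$, so $\phi$ is right continuous at $t$. Therefore $\phi$ solves the relaxed DP.

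The relaxed DP is linear. So Proposition \ref{prop:unique}, together with $H_x\cap E_x=\{0\}$, gives the rest of part 1. Every subsequential limit of $\phi_\ve(t)$ is the value at $t$ of some cluster point $\chi$, and hence lies in $\phi(t)+E_{Z(t)}$. This is the first assertion of part 2.

Let $x=Z(t)\notin\W$ again. Since \eqref{eq:tang} holds for every cluster point, $\proj_x\phi_\ve(u)$ converges to its right-hand side. Combining this with the bounds on $P_x\phi_\ve(u)$ in Proposition \ref{prop:local} gives the second assertion of part 2 and, with $u=t$, part 3.
\end{proof}

\subsection{Sufficiency and necessity of strict complementarity}

If $Z(t)\in\Sm$, then $t$ is left (right) saturated exactly when $Y$ is nonconstant on every left (right) neighborhood of $t$. We use this throughout the next proof.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Part 1.} Assume (J1), (J3) and (J4). Condition (J1) gives (c), and gives (a) when $Z(0)\in\Sm$. Let $x=Z(t)\in\Ns$ with $t>0$, and let $s<t$ satisfy $\I_Z[s,t]=\I(x)$. By (J4) and (J1), there are disjoint intervals in $(s,t)$, one for each $i\in\I(x)$, on which only $F_i$ is visited and $Y$ increases by a positive multiple of $d_i$. Any closed interval in $(s,t)$ containing all of them saturates $x$. This proves (b). When $Z(0)\in\Ns$, (a) follows in the same way from (J3).

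Now assume strict complementarity. Theorem \ref{thm:main} applies with $T=\tau$; let $\phi$ and $\chi$ be as in its proof. Fix $t\in(0,\tau)$ and put $x=Z(t)$.

Suppose $t$ is left saturated. By \eqref{eq:tang} and Proposition \ref{prop:local}, $\chi(u)\to\phi(t)$ as $u\to t$. Since $\phi(u)=\chi(u+)$, the function $\phi$ is continuous at $t$. Also $\nabla_\psi\esm(X)(t)=\phi(t)$, in agreement with part 4 of Statement \ref{state}.

Suppose $t$ is not left saturated. Then $\I(x)=\{i\}$ for some $i$, and $Y$ is constant on a left neighborhood of $t$. By (c), we can choose $s<t$ so that $Y$ is constant on $[s,t]$ and $Z\in G^\circ$ on $[s,t)$. Then $\phi-\psi$ is constant on $[s,t)$, so $\phi(t-)$ exists, and $\phi(t)=\phi(t-)-\ip{\phi(t-),n_i}d_i$. Moreover, $\phi_\ve(s)\to\phi(s)$. For small $\ve$ the path $Z_\ve$ visits no face other than $F_i$ during $[s,t]$. Skorokhod's one-dimensional formula gives
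\[\frac{Y_\ve(t)-Y_\ve(s)}{\ve}=d_i\max_{u\in[s,t]}\Big(\frac{\ip{Z(u),n_i}-c_i}{\ve}+\ip{\phi_\ve(s)+\psi(u)-\psi(s),n_i}\Big)^-.\]
The numerator inside the maximum is positive on $[s,t)$ and vanishes at $t$. So the maximum tends to $\ip{\phi(t-),n_i}^-$, and
\[\nabla_\psi\esm(X)(t)=\phi(t-)+\ip{\phi(t-),n_i}^-d_i.\]
This again agrees with part 4 of Statement \ref{state}.

At time $0$ we have $Z_\ve(0)=\pi(X(0)+\ve\psi(0))$, and $\phi_\ve(0)$ is constant for small $\ve$ by Lemma \ref{lem:tangent}. This completes part 4. We have shown that $\phi$ has left limits, so it is the unique solution of the DP. Since $\nabla_\psi\esm(X)(t)\in\{\phi(t-),\phi(t)\}$ for $t>0$, parts 1 and 3 of Statement \ref{state} follow.

\emph{Part 2.} Put $x=Z(t)$, and suppose $Y(b)-Y(a)\notin\ri d(x)$. Then some linear functional is nonnegative on $d(x)$, is not identically zero there, and vanishes at $Y(b)-Y(a)$. Composing it with $P_x$, we obtain a vector $\nu\ne0$ that has these properties and is orthogonal to $H_x$. For $u\in[a,b]$, both $Y(u)-Y(a)$ and $Y(b)-Y(u)$ lie in $d(x)$. Hence $\ip{\nu,Y}$ is constant on $[a,b]$.

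Take $\psi=h\nu$, with $h\equiv1$ in case (a) and $h(u)=\max(u-a,0)$ otherwise. In case (a), $Y(0)=0$ and $Y_\ve(u)\in d(x)$. In the other cases, $Y_\ve(a)=Y(a)$ and $Y_\ve(u)-Y_\ve(a)\in d(x)$. These inclusions hold for $u\in[a,b]$ and small $\ve$, and they give
\[\ip{\nu,\phi_\ve(u)}\ge h(u)|\nu|^2,\qquad u\in[a,b].\]
By Statement \ref{state}, $\phi(t)$ equals $\nabla_\psi\esm(X)(t)$ in case (b), and $\nabla_\psi\esm(X)(t+)$ otherwise. Since $h(t)>0$, we get $\ip{\nu,\phi(t)}>0$. This contradicts $\phi(t)\in H_x$.

\emph{Part 3.} Assume Statement \ref{state}. Case (c) of part 2 gives condition (c) of Definition \ref{def:sc}. In cases (a) and (b), continuity gives $[a',b']\subset(a,b)$ with $Y(b')-Y(a')\in\ri d(x)$. By linear independence this forces $\I_Z[a',b']=\I(x)$, so $[a',b']$ saturates $x$. As $[a,b]$ can be arbitrarily short, conditions (a) and (b) follow. The converse is part 1.
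\end{proof}

\section{Directional derivatives: Arbitrary paths}\label{sec:class}

In this section we prove Theorem \ref{thm:class}. Since $G$ has nonempty interior, $C_x$ is cut out by the facets containing $x$. We write $t_k\doteq1-2^{-k}$ for $k\ge0$.

\subsection{Sufficiency}

We extend the least element description of the Harrison--Reiman regulator (see \cite{Rei84}) and then use convexity. Convexity is used in a similar way for obstacle problems in \cite{Chr19}.

\begin{lem}\label{lem:convex}
Under {\rm(i)} and {\rm(ii)}, for each $x\in G$ and $T\ge0$ the map $f\mapsto\esm_x(f)(T)$ is directionally differentiable on $\cts$.
\end{lem}

\begin{proof}
We may assume $x\in\partial G$. Let $g_1,\dots,g_m$ be the distinct unit vectors among the $d_i/|d_i|$, where $F_i$ ranges over the facets containing $x$. Say that $F_i$ has class $k$ if $d_i/|d_i|=g_k$. For such a facet, (ii) gives
\begin{equation}\label{eq:class}
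\ip{g_k,n_i}>0,\qquad\ip{g_l,n_i}\le0\quad(l\ne k).
\end{equation}

We first find $\mu\in\R_+^m$ with $\sum_k\mu_kg_k\in C_x^\circ$. Start from $z_0\in-C_x^\circ$ and apply the maps $z\mapsto z+\ip{z,n_i}^-d_i$, cycling through the facets at $x$. By Lemma \ref{lem:step} with $r=0$, the iterates are bounded. By (i), some linear functional is positive on all these $d_i$, so the step lengths are summable. The limit $z_\infty$ satisfies every facet constraint. Hence $z_\infty-z_0\in C_x^\circ$ has the required form. Scale $\mu$ so that the closed unit ball around $\sum_k\mu_kg_k$ lies in $C_x$.

Let $\mathcal A(f)$ be the set of componentwise nondecreasing functions $\lambda:[0,T]\to\R_+^m$ such that $f+\sum_k\lambda_kg_k$ takes values in $C_x$. It contains the constant $\norm{f}_T\mu$. Let $\ell$ be its componentwise and pointwise infimum. For a facet $F_i$ of class $k$ and $\lambda\in\mathcal A(f)$, \eqref{eq:class} gives
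\[\ip{f,n_i}+\lambda_k\ip{g_k,n_i}\ge-\sum_{l\ne k}\lambda_l\ip{g_l,n_i}\ge-\sum_{l\ne k}\ell_l\ip{g_l,n_i}.\]
Taking the infimum over $\lambda$ shows that $\ell\in\mathcal A(f)$.

Let $s<u$, and let $\omega$ be the oscillation of $f$ on $[s,u]$. The function equal to $\ell$ on $[0,s]$, to $\ell(s)+\omega\mu$ on $(s,u]$, and to $\ell(s)+2\norm{f}_T\mu$ afterwards belongs to $\mathcal A(f)$. So $\ell(s)\le\ell(u)\le\ell(s)+\omega\mu$, and $\ell$ is continuous.

Put $z\doteq f+\sum_k\ell_kg_k$, and suppose $z$ visits no facet of class $k$ during $[s,u]$. On $[s,u]$, replace $\ell_k$ by $\max(\ell_k(s),\ell_k-\theta)$. For small $\theta>0$ the constraints of class $k$ still hold, and by \eqref{eq:class} so do the others. Minimality of $\ell$ forces $\ell_k(u)=\ell_k(s)$. Lowering the single value $\ell_k(0)$ shows in the same way that $\ell_k(0)=0$ unless $z(0)$ lies on a facet of class $k$. These properties and the continuity of $\ell$ show that $z$ solves the tangent ESP. Therefore
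\[\esm_x(f)(T)=f(T)+\sum_k\ell_k(T)g_k.\]
The condition $\lambda\in\mathcal A(f)$ is jointly convex in $(f,\lambda)$. So each $\ell_k(T)$ is a finite convex function of $f$, and has directional derivatives.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:class}]
Fix $X$, $\psi$ and $t$. We have already seen that $\phi_\ve(0)$ converges. By compactness there are $0=s_0<\dots<s_n=t$ and points $x_j\in G$ with $\I_Z[s_{j-1},s_j]\subseteq\I(x_j)$. The same inclusions hold for $Z_\ve$ when $\ve$ is small.

Suppose $\phi_\ve(s_{j-1})$ converges. By Lemma \ref{lem:tangent}, on $[s_{j-1},s_j]$ the paths $Z-x_j$ and $Z_\ve-x_j$ are time shifts of $\esm_{x_j}(f)$ and $\esm_{x_j}(f+\ve\psi_\ve)$. Here $f$ does not depend on $\ve$, and $\psi_\ve=\phi_\ve(s_{j-1})+\psi(s_{j-1}+\cdot)-\psi(s_{j-1})$ converges uniformly. By Lemma \ref{lem:convex} and \eqref{eq:lip}, $\phi_\ve(s_j)$ converges. Induction on $j$ completes the proof.
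\end{proof}

\subsection{Necessity}

In both constructions the path acts at scale $\ve_k\doteq\ve_0\beta^k$ during $[t_k,t_{k+1}]$, where $\beta\in(0,1/2]$ is small. We take $\ve_0$ small enough that Lemma \ref{lem:tangent} reduces all computations to the tangent problem. For normal reflection, counterexamples were first constructed in \cite[Section 4]{BC25}.

\begin{lem}\label{lem:notii}
If {\rm(ii)} fails, there are a Lipschitz path $X$ and a constant $\psi$ such that $\phi_\ve(t)$ diverges for all $t\ge1$. Moreover, $X$ lies in $G^\circ$ on $[0,1)$ and is constant on $[1,\infty)$.
\end{lem}

\begin{proof}
Let $F_i$ and $F_j$ violate (ii), and let $x\in F_i\cap F_j$. For each facet $F_l$ containing $x$, choose $q_l\in C_x$ with $\ip{q_l,n_l}=0$ and with $\ip{q_l,n_h}>0$ for all $h\in\I(x)$ such that $n_h\ne n_l$.

Put $y\doteq q_j$ and $z\doteq y-sd_j$, with $s>0$ so large that $\ip{z,n_i}<0$. For small $r>0$, the point $z'\doteq z+rd_i$ satisfies $\ip{z',n_i}<0$ and $\ip{z',n_j}<0$, and
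\[y'\doteq z'-\ip{z',n_j}d_j=y+r(d_i-\ip{d_i,n_j}d_j)\in C_x.\]
Since $d_i$ and $d_j$ are not parallel, $y'\ne y$. Fix $p\in C_x^\circ$ with $p+z\in C_x$.

We construct piecewise linear paths $\gamma_0,\gamma_1:[0,1]\to C_x$ from $p$ to $0$ such that
\begin{equation}\label{eq:two}
\esm_x(z+\gamma_0)(1)=y,\qquad\esm_x(z+\gamma_1)(1)=y'.
\end{equation}
Suppose a path $\gamma$ in $C_x$ has been built up to some time, and let $\Delta$ be the current value of $\esm_x(z+\gamma)-\gamma$. Initially $\Delta=z$. Let $F_l$ be a facet at $x$, and let $0\le\lambda\le-\ip{\Delta,n_l}$. Take a multiple $q$ of $q_l$ so large that $q-\Delta-\theta d_l\in C_x$ for $0\le\theta\le\lambda$. Continue $\gamma$ linearly to $q-\Delta$, and then linearly to $q-\Delta-\lambda d_l$. On the first leg the reflected path moves to $q$ without being pushed, because $C_x$ is convex. On the second leg it stays at $q$ and is pushed by $\lambda d_l$. So $\Delta$ is replaced by $\Delta+\lambda d_l$.

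One such move, on $F_j$, takes $z$ to $y$. Two moves, on $F_i$ and then on $F_j$, take $z$ to $z'$ and then to $y'$. In either case we finish by moving $\gamma$ linearly to $0$. This causes no pushing, since now $\Delta\in C_x$. We have proved \eqref{eq:two}.

Let $b_k\doteq\sum_{l>k}\ve_l$. Define $f=0$ on $[1,\infty)$ and
\[f(t)\doteq b_kp+\ve_k\gamma_{k\bmod2}\big(2^{k+1}(t-t_k)\big),\qquad t\in[t_k,t_{k+1}].\]
Then $f$ is Lipschitz. Take $X\doteq x+f$ and $\psi\equiv z$. We have $Z=X$, and $\phi_{\ve_k}(t)=\esm_x(z+f/\ve_k)(t)$ for $t\ge1$. On $[0,t_k]$ we have $f/\ve_k\in p+C_x$, so no pushing occurs. After $t_k$, the path $f/\ve_k$ is within $O(\beta)$ of a time change of $\gamma_{k\bmod2}$ extended by zero, uniformly in $k$. By \eqref{eq:lip} and \eqref{eq:two}, $\phi_{\ve_k}(t)$ is within $O(\beta)$ of $y$ for even $k$, and of $y'$ for odd $k$. For small $\beta$ this sequence diverges.
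\end{proof}

\begin{lem}\label{lem:noti}
If {\rm(i)} fails, there are a Lipschitz path $X$ and a constant $\psi$ such that $\phi_\ve(t)$ diverges for all $t\ge1$.
\end{lem}

\begin{proof}
Choose $x\in\V$ with $\I(x)$ minimal under inclusion, a unit vector $v$ with $\pm v\in d(x)$, and $p\in C_x^\circ$. For every continuous real function $f$ with $f(0)=0$ we have $\esm_x(fv)=0$. Let $O$ be the closure of the set of all values $\esm_x(p+fv)(u)$, over such $f$ and all $u\ge0$. By \eqref{eq:lip}, $O$ is compact. It is contained in $p+d(x)$. It does not meet $H_x$: if $h\in O\cap H_x$, then $p-h\in-d(x)\cap C_x^\circ$, contrary to Lemma \ref{lem:tangent}.

For $y\in O$ and $|\lambda|\le1$, let $\Phi(y,\lambda)$ be the value at time $1$ of the tangent solution for the input $u\mapsto y+\lambda uv$. Suppose $\Phi(y,\lambda)=y$ for all $\lambda$. Then $\pm v\in d(x+\theta y)$ for small $\theta>0$. But $y\notin H_x$, so $\I(x+\theta y)\subsetneq\I(x)$, which contradicts minimality. By continuity and compactness, there is therefore $\theta_0>0$ such that $\max_\lambda|\Phi(y,\lambda)-y|\ge2\theta_0$ on $O$. Since $\Phi(y,0)=y$, for every $y\in O$ and $y'\in\R^J$ some $\lambda$ gives $|\Phi(y,\lambda)-y'|\ge\theta_0$.

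Let $f(0)=0$, let $f$ be linear on $[t_k,t_{k+1}]$ with increment $\lambda_k\ve_k$, and let $f$ be constant on $[1,\infty)$. We choose the $\lambda_k\in[-1,1]$ recursively. Once $f$ is defined on $[0,t_k]$, the point $\esm_x(p+fv/\ve_k)(t_k)$ lies in $O$. So for $k\ge1$ we can choose $\lambda_k$ such that
\[y_k\doteq\esm_x(p+fv/\ve_k)(t_{k+1})\quad\text{satisfies}\quad|y_k-y_{k-1}|\ge\theta_0.\]
Take $X\doteq x+fv$ and $\psi\equiv p$. Then $X$ is Lipschitz, $Z\equiv x$, and $\phi_{\ve_k}=\esm_x(p+fv/\ve_k)$. By \eqref{eq:lip}, $|\phi_{\ve_k}(t)-y_k|\le\kappa\beta/(1-\beta)$ for $t\ge1$. If $\beta$ is so small that this bound is below $\theta_0/4$, then $\phi_{\ve_k}(t)$ is not a Cauchy sequence.
\end{proof}

Lemmas \ref{lem:notii} and \ref{lem:noti} complete the proof of Theorem \ref{thm:class}.

\section{Reflected Brownian motion}\label{sec:rbm}

In this section we prove Theorem \ref{thm:rbm}. Saturation has to be checked only at stopping times, where it follows from scaling.

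\subsection{Verification of saturation}

\begin{lem}\label{lem:stop}
In the setting of Theorem \ref{thm:rbm}, every bounded stopping time $\zeta$ is almost surely right saturated.
\end{lem}

\begin{proof}
For $u\in[0,1]$ put $X^h(u)\doteq h^{-1/2}(X(\zeta+hu)-X(\zeta))$, and define $W^h$ and $Y^h$ in the same way. By continuity of the coefficients, $\norm{X^h-\sigma(\zeta)W^h}_1\to0$ in probability as $h\downarrow0$. The convergence holds almost surely along some deterministic sequence $h_k\downarrow0$.

Each $W^h$ is a standard Brownian motion. So for a given linear path and $\theta>0$, the event that $W^{h_k}$ is uniformly within $\theta$ of that path for infinitely many $k$ has positive probability. By Blumenthal's law it has probability one. Apply this to countably many linear paths and values of $\theta$, and use that $\sigma(\zeta)$ is onto. We find that, almost surely, every path $u\mapsto-uv$ with $v\in\R^J$ is a uniform limit of a subsequence of $X^{h_k}$.

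Fix such an outcome and let $x=Z(\zeta)$. We may assume $x\in\partial G$. Choose $v\in d(x)$ outside every proper subspace of $E_x$ of the form $E_A$. Then $\esm_x$ maps $u\mapsto-uv$ to zero. For small $h$, Lemma \ref{lem:tangent} gives $Y^h=\esm_x(X^h)-X^h$. So along the subsequence associated with $v$ we have $Y^h(1)-Y^h(1/2)\to v/2$.

Consequently, for small $h$ in this subsequence, the increment of $Y$ over $[\zeta+h/2,\zeta+h]$ lies in no proper subspace of $E_x$ of the form $E_A$. It does lie in the cone generated by the directions of the visited faces. That cone must therefore span $E_x$, and the increment cannot lie on its relative boundary. Thus $[\zeta+h/2,\zeta+h]$ saturates $x$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{thm:rbm}]
For rational $s\ge0$ and $A\subseteq\I$, let $\zeta_{s,A}\doteq\inf\{u\ge s:A\subseteq\I(Z(u))\}$. Apply Lemma \ref{lem:stop} to the truncations of these stopping times. Almost surely, the time $0$ and all finite $\zeta_{s,A}$ are right saturated.

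Let $t>0$ and $A=\I(Z(t))$. For rational $s<t$ close to $t$, we have $\zeta_{s,A}\le t$ and $\I(Z(\zeta_{s,A}))=A$. If $\zeta_{s,A}=t$ for some such $s$, then $t$ is right saturated. Otherwise each interval $(\zeta_{s,A},t)$ contains an interval that saturates $Z(t)$, so $t$ is left saturated.
\end{proof}

\subsection{The set $\W$ is not hit}

We use the following consequence of \cite[Theorem 2.2]{VW85}, in the case of a wedge of angle $\pi$. Consider a standard planar Brownian motion, reflected in a half-plane along a constant direction. It almost surely does not hit a given boundary point other than its starting point. A linear change of variables and Girsanov's theorem extend this to any constant drift and nondegenerate covariance. By the Markov property, the point is not hit at any positive time, even if it is the starting point.

\begin{proof}[Proof of part 2 of Theorem \ref{thm:rbm}]
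Let $x\in\W$. Choose $w\ne0$ orthogonal to $H_x+E_x$. By Lemma \ref{lem:tangent}, choose $w'\ne0$ that is nonnegative on $d(x)$ and on $C_x$. These choices, and the number $\ip{w,x}$, can be made to depend only on $\I(x)$. The vector $w'$ is not orthogonal to $E_x$; otherwise the tangent solution $z$ for the input $u\mapsto-uw'$ would have $\ip{w',z(1)}<0$. So $w$ and $w'$ are linearly independent.

Suppose $Z(t)=x$ for some $t>0$, and take a rational $a<t$ with $\I_Z[a,t]=\I(x)$. For $s\in[a,t]$,
\[\ip{w',X(t)-X(s)}=-\ip{w',Z(s)-x}-\ip{w',Y(t)-Y(s)}\le0.\]
Also $\ip{w,X(t)-X(a)}=\ip{w,x-Z(a)}$. So the planar process
\[\Big(\ip{w',X(u)}-\min_{s\in[a,u]}\ip{w',X(s)},\ \ip{w,X(u)-X(a)+Z(a)-x}\Big),\qquad u\ge a,\]
is at the origin at time $t$. This process is a nondegenerate RBM in a half-plane with a constant direction of reflection. Almost surely it does not visit the origin after time $a$. There are countably many pairs $(a,\I(x))$, so almost surely $Z(t)\notin\W$ for all $t>0$.

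Finally, fix $t>0$ and put $\widetilde X^h(u)\doteq h^{-1/2}(X(t-h+hu)-X(t-h))$. Apply Blumenthal's law to the Brownian motion reversed at $t$, as in Lemma \ref{lem:stop}. Almost surely, every path $u\mapsto up$ is a uniform limit of $\widetilde X^h$ along some sequence $h\downarrow0$.

Suppose $x=Z(t)\in\partial G$, and take $p\in C_x^\circ$. Put $z_h\doteq h^{-1/2}(Z(t-h)-x)\in C_x$. For small $h$ we have $\esm_x(z_h+\widetilde X^h)(1)=0$. On the other hand, the input $u\mapsto z_h+up$ is not pushed and ends at $z_h+p$, whose distance from $\partial C_x\ni0$ is at least $\dist(p,\partial C_x)>0$. This contradicts \eqref{eq:lip} along the sequence associated with $p$.
\end{proof}

\appendix

\section{Examples and counterexamples}\label{apdx}

\subsection{The role of a single time}\label{apdx:one}

Suppose (ii) fails, and take the path of Lemma \ref{lem:notii} on $[0,1]$. It stays in $G^\circ$ until it reaches $x$ at time $1$.

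First continue it by $X(1+u)=x-uv$ with $v\in\ri d(x)$. Every time is then right saturated, yet the derivative does not exist at $t=1$. So the countable exceptional set in Theorem \ref{thm:main} is needed.

Next continue it instead by a short segment into $G^\circ$, and keep it constant afterwards. Then $t=1$ is the only time that is saturated on neither side. For small $\ve$ the function $\phi_\ve$ is constant on $[1,\infty)$, so the derivative exists at no $t\ge1$.

\subsection{Linearly dependent directions}\label{apdx:gap}

Let $G=\{z\in\R^3:z^3\ge|z^1|,\ z^3\ge|z^2|\}$ with normal reflection. Our standing assumptions hold for normal reflection in any convex polyhedron \cite{DI91,DR99}. Here $\W=\emptyset$ and $d(0)=\{y:y^3\ge|y^1|+|y^2|\}$. Set
\[t_k\doteq1-2^{-k},\qquad z_k\doteq4^{-k}((-1)^k,0,1),\qquad m_k\doteq(-(-1)^k,0,1).\]
The point $z_k$ lies on a single facet, whose inward normal is a multiple of $m_k$.

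Fix $\beta\in\{1/2,1/8\}$ and let $Y(0)=0$. On the first half of $[t_k,t_{k+1}]$, let $Z=z_k$ while $Y$ increases linearly by $\beta^km_k$. On the second half, let $Y$ be constant while $Z$ moves linearly to $z_{k+1}$. After time $1$, let $Z=0$ while $Y$ moves with velocity $(0,0,1)$. Put $X\doteq Z-Y$.

The two values of $\beta$ give the same reflected path, pushed at the same times and in the same directions. The requirements of Definition \ref{def:sc} hold at every time except $t=1$, which is right saturated but not left saturated. So Theorem \ref{thm:main} applies, and $\phi(1)=0$. The limit $\phi(1-)$ exists, because $\ip{\phi,m_0}$ and $\ip{\phi,m_1}$ are alternately reset to zero and $m_0\perp m_1$. By the proof of Theorem \ref{thm:sharp}, Statement \ref{state} therefore holds if and only if $\phi_\ve(1)\to0$ for every $\psi$.

\emph{For $\beta=1/2$ the statement holds.} Fix $n$, and choose $k$ with $3^{-k-1}<\ve\le3^{-k}$. On $[t_k,1]$ compare $Z_\ve$ with the zero path, which is the solution for the input $-Y$ and lies on all four faces. The initial distance is $O(\ve)$. The difference of the inputs is $Z+\ve\psi$, and its oscillation on $[t_k,1]$ is $o(\ve)$.

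For $k\le j<k+2n$, the increment of $Y$ over $[t_j,t_{j+2}]$ is $2^{-j}(m_j+m_{j+1}/2)$. Its distance from $\partial d(0)$ is much larger than $\ve$, so the increment of $Y_\ve$ is also interior to $d(0)$. As in the proof of Proposition \ref{prop:local}, Lemma \ref{lem:contract} applies with $x=0$ on $n$ consecutive pieces of $[t_k,1]$. Hence $\limsup_{\ve\downarrow0}|\phi_\ve(1)|=O(\rho^n)$ for every $n$.

\emph{For $\beta=1/8$ the statement fails.} Take $\psi\equiv e\doteq(0,1,0)$, and choose $k$ with $4^{-k-1}<\ve\le4^{-k}$. On $[0,t_k]$ we have $Z^3\ge\ve$, so $Z_\ve=Z+\ve e$ there. Also $|Y(1)-Y(t_k)|=O(8^{-k})=o(\ve)$. Hence $\phi_\ve(1)\in e+d(0)+o(1)$. Since $-e\notin d(0)$, the quotients $\phi_\ve(1)$ stay away from zero.

\end{document}
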